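\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Chow Vanishing for Cluster Varieties by Freezing Sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hlavinka's theorem that a really full rank sink-recurrent cluster variety has no Chow groups in positive codimension, no pure cohomology in positive degree, and one-dimensional top cohomology. We show that freezing a sink changes none of these groups, so that all of them can be read off from a torus. The divisor of the sink variable has a Zariski neighborhood which is open in the product of the divisor with a line, and this makes every cycle on the divisor rationally equivalent to zero. The proof uses no contracted seeds, no motives, and no curious Lefschetz theorem, and it gives the top degree statement with integer coefficients.
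\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Results}

\textit{Background.} Braid varieties, and in particular open Richardson varieties in $G/B$, are cluster varieties $\cA(\Sigma)$ whose seeds are \textit{really full rank} (RFR) and \textit{sink-recurrent} (see \cite{GLSB}). Several vanishing results for such spaces were found separately. Corollary 1.4 of \cite{LSII} determines the top cohomology for RFR acyclic quivers. Theorem 4.13 of \cite{CKQ} gives the vanishing of the Picard group in characteristic $0$. The vanishing of $H^{2,(1,1)}$ for open Richardson varieties is an input to the combinatorial invariance results of \cite{BGL}.

Hlavinka extended these statements to all degrees and all RFR sink-recurrent seeds in Theorem 1.1 of \cite{Hla}. Her proof has three stages. First, for a suitable sink $s$ she constructs a contracted seed $\Sigma^{/s}$, shows that it is again RFR and sink-recurrent, and identifies the divisor $V(x_s)$ with $\Aff^1 \times \cA(\Sigma^{/s})$. Excision and induction on both $V(x_s)$ and its complement then give the Chow groups. Second, she reaches pure cohomology by proving a cycle class isomorphism for varieties with mixed Tate motive over a number field. Third, she reaches top cohomology through the curious Lefschetz theorem of \cite{LSI} and \cite{GLSB}. For acyclic seeds, Liu and Liu have since obtained Chow vanishing under a weaker lattice hypothesis by a computation on the anticlique stratification (see Proposition 2.2 of \cite{LL}).

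\medskip
\textit{Results.} We reprove all of Hlavinka's theorem, in the following slightly sharper form.

\begin{thm}[Theorems \ref{chow and pure} and \ref{top}]\label{main}
Let $X = \cA(\Sigma)$ be an RFR sink-recurrent cluster variety of dimension $d$ over a field $k$.
\begin{enumerate}
\item $CH_d(X) = \ZZ$, and $CH_i(X) = 0$ for $i < d$.
\item If $k = \CC$, then $W_jH^j(X) = 0$ for $j > 0$. In particular $H^{2i,(i,i)}(X) = 0$ for $i > 0$.
\item If $k = \CC$, then $H_d(T;\ZZ) \to H_d(X;\ZZ)$ is an isomorphism for every cluster torus $T \subset X$. In particular $H^d(X) = H^{d,(d,d)}(X) \cong \QQ$.
\end{enumerate}
\end{thm}

The idea is that the Chow groups of $V(x_s)$ never have to be computed. This divisor has a neighborhood in $X$ which is open in $V(x_s) \times \Aff^1$, with $x_s$ as the second coordinate. Any subvariety $Y \subset V(x_s)$ is therefore the divisor of $x_s$ on the closure of an open part of $Y \times \Aff^1$. So $V(x_s)$ contributes nothing to $CH_*(X)$, and we may freeze $s$ and repeat until a torus is left. This replaces the contracted seeds. The same neighborhood shows that $V(x_s)$ contributes nothing to pure cohomology, which replaces the motives. Finally, the grading used to construct the neighborhood gives a circle action on the complement of $V(x_s)$, and sweeping cycles by this action replaces the curious Lefschetz theorem.

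Let us say what is borrowed. Inducting over a cover by cluster localizations goes back to \cite{Mul} and \cite{LSI}. The divisor of a sink is studied in Section 3 of \cite{GLSB} and Proposition 5.13 of \cite{GL}. Applying excision to it is the strategy of \cite{Hla}, where the class of the whole divisor is killed because it is principal; our Lemma \ref{chow lemma} extends that step to every cycle on the divisor. Successive freezing also appears in Section 3 of \cite{LL}, where each step is controlled by a computation on the divisor. We claim no novelty for the chart in Proposition \ref{chart}, although we prove it in full. It is a product form of the conic fibration in Subsection 4.2 of \cite{Hla}; compare the treatment of isolated seeds in \cite{LSI}, and the proof of Proposition 7.3 of \cite{HS}. Our contribution is to use this chart to show directly that freezing a sink preserves the groups in Theorem \ref{main}.

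\subsection{Outline, Conventions, and AI Disclosure}

\textit{Outline.} Section \ref{section 2} recalls standard facts about cluster algebras. Section \ref{section 3} proves two lemmas on divisors with a product neighborhood, and Section \ref{section 4} finds such a neighborhood at a sink. Section \ref{section 5} deduces Theorem \ref{main}. No result of \cite{Hla} is used.

\medskip
\textit{Conventions.} We work with separated schemes of finite type over $k$, and call the integral ones varieties. For a regular function $x$, the zero scheme is $V(x)$ and its complement is $D(x)$. Chow groups and singular homology have integer coefficients. Cohomology has rational coefficients, $W$ is its weight filtration, and $H^{j,(p,q)}$ is the $(p,q)$ part of $gr^W_{p+q}H^j$. For smooth $X$ we call $W_jH^j(X)$ the \textit{pure cohomology} in degree $j$.

\medskip
\textit{AI Disclosure.} This note, including its proofs, was written by an AI system.

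\section{Background on Cluster Varieties}\label{section 2}

A seed $\Sigma$ has vertices $1, \dots, d$, each mutable or frozen, and a cluster $(x_1, \dots, x_d)$. It also has an integer matrix $\tilde{E}$ with a row for each vertex and a column for each mutable vertex, whose mutable square part is skew-symmetrizable. Mutation at a mutable vertex $s$ replaces $x_s$ by the element $x_s^*$ with
\begin{equation}\label{exchange}
x_s x_s^* = \prod_i x_i^{[\tilde{E}_{is}]_+} + \prod_i x_i^{[-\tilde{E}_{is}]_+}, \qquad [a]_+ := \max(a,0).
\end{equation}
It negates row $s$ and column $s$ of $\tilde{E}$, and adds $\operatorname{sgn}(\tilde{E}_{is})[\tilde{E}_{is}\tilde{E}_{sj}]_+$ to each other entry $\tilde{E}_{ij}$. The cluster algebra $A(\Sigma) \subset \QQ(x_1, \dots, x_d)$ is the ring generated by all clusters reachable by mutation and by the inverses of the frozen variables. The cluster variety is $\cA(\Sigma) := \Spec(A(\Sigma) \otimes_\ZZ k)$.

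A seed with $n$ mutable vertices is \textit{RFR} if the rows of $\tilde{E}$ span $\ZZ^n$. We write $\Sigma^{\backslash I}$ for the result of freezing a set $I$ of mutable vertices, which deletes the corresponding columns. A mutable vertex $s$ is a \textit{sink} if $\tilde{E}_{is} \geq 0$ for every mutable $i$, and then $N(s)$ denotes the set of mutable $i$ with $\tilde{E}_{is} > 0$.

\begin{defn}
The \textit{sink-recurrent} seeds form the smallest mutation-closed class which contains every seed whose mutable square part is zero, and which contains $\Sigma$ whenever it contains $\Sigma^{\backslash s}$ and $\Sigma^{\backslash N(s) \cup \{s\}}$ for some sink $s$ of $\Sigma$. In the latter situation $\Sigma$ is \textit{sink-recurrent at $s$}.
\end{defn}

A seed with zero mutable part is sink-recurrent at each mutable vertex. Hence every sink-recurrent seed with $n > 0$ can be mutated into one which is sink-recurrent at some vertex. We use the following standard facts.

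\begin{prop}\label{standard}
Let $\Sigma$ be a seed.
\begin{enumerate}
\item $A(\Sigma) \subset \ZZ[x_1^{\pm 1}, \dots, x_d^{\pm 1}]$, so each cluster defines an open torus $\Gm^d \subset \cA(\Sigma)$.
\item Freezing and mutation preserve the RFR property.
\item If $w \in \ZZ^d$ is orthogonal to every column of $\tilde{E}$, then every cluster variable is homogeneous for the grading $\deg x_i = w_i$.
\item If $\Sigma^{\backslash I}$ is sink-recurrent, then $A(\Sigma^{\backslash I}) = A(\Sigma)[x_i^{-1} : i \in I]$.
\item If $\Sigma$ is RFR and sink-recurrent, then $A(\Sigma)$ is finitely generated, and for $k = \CC$ the scheme $\cA(\Sigma)$ is a smooth variety of dimension $d$.
\end{enumerate}
\end{prop}

Part (1) is the Laurent phenomenon of \cite{FZ}. Part (2) holds because mutation multiplies $\tilde{E}$ on both sides by unimodular matrices (see the proof of Lemma 3.2 of \cite{BFZ}). Part (3) is the torus action of \cite{GSV}; see also Proposition 5.1 of \cite{LSI}. Sink-recurrent seeds are locally acyclic (see Proposition 3.7 of \cite{GLSB}), so (4) follows from Lemma 3.4 and Theorem 4.1 of \cite{Mul}, and (5) follows from (1) and Theorems 4.2 and 7.7 there.\footnote{The ground ring in \cite{GLSB} is $\CC$. However, local acyclicity comes from iterating the cover given by the exchange relation at a sink, and this is defined over $\ZZ$, the ground ring of \cite{Mul}. For skew-symmetrizable seeds see Section 1.1 of \cite{Mul}, and also \cite{MulAU}.}

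\section{Normal Coordinates and Excision}\label{section 3}

This section involves no cluster theory.

\begin{defn}\label{normal}
A regular function $x$ on a scheme $X$ is a \textit{normal coordinate} if there are an open set $O \supset V(x)$ and a morphism $r: O \to V(x)$, equal to the identity on $V(x)$, such that $(r,x): O \to V(x) \times \Aff^1$ is an open immersion.
\end{defn}

\subsection{...in Chow Groups}

\begin{lem}\label{chow lemma}
If $x$ is a normal coordinate on $X$, then the restriction $CH_i(X) \to CH_i(D(x))$ is an isomorphism for all $i$.
\end{lem}

\begin{proof}
The sequence $CH_i(V(x)) \to CH_i(X) \to CH_i(D(x)) \to 0$ is exact by Proposition 1.8 of \cite{Ful}. So we must show that each closed subvariety $Y \subset V(x)$ is rationally equivalent to zero in $X$.

The closed subscheme $r^{-1}(Y)$ of $O$ is an open neighborhood of $Y \times \{0\}$ in $Y \times \Aff^1$. It is therefore a variety on which $x$ has divisor $[Y]$. Taking its closure in $X$ adds only points outside $O$, and $x$ is invertible at these points. Hence $x$ also has divisor $[Y]$ on the closure.
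\end{proof}

\subsection{...in Pure Cohomology}

We need two facts of Deligne's. The functor $W_j$ is exact on mixed Hodge structures, and the pure cohomology of a smooth variety is the image of the cohomology of any smooth compactification (Th\'eor\`eme 2.3.5 and Corollaire 3.2.17 of \cite{Del}). By the second fact, a pure class on a dense open subset of a smooth variety $X$ extends to a pure class on $X$.

\begin{lem}\label{pure lemma}
If $x$ is a normal coordinate on a smooth complex variety $X$, then the restriction $W_jH^j(X) \to W_jH^j(D(x))$ is injective for all $j$.
\end{lem}

\begin{proof}
We may assume that $V(x)$ is nonempty. By Definition \ref{normal} it is then a smooth divisor; let $\iota$ be its inclusion into $X$. Applying $W_j$ to the Gysin sequence
\[
H^{j-2}(V(x))(-1) \xrightarrow{\ \iota_*\ } H^j(X) \longrightarrow H^j(D(x)),
\]
we see that it suffices to show $\iota_*\alpha = 0$ for every pure class $\alpha$ on $V(x)$. The pure class $r^*\alpha$ on $O$ extends to a class $\beta$ on $X$, and $\iota^*\beta = \alpha$ because $r$ is a retraction. The projection formula gives $\iota_*\alpha = \beta \cup [V(x)]$, which is zero because $V(x)$ is principal.
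\end{proof}

\section{Cluster Varieties Near a Sink}\label{section 4}

Let $\Sigma$ be an RFR seed which is sink-recurrent at $s$, and put $X = \cA(\Sigma)$ and $N = N(s)$. Since $s$ is a sink, the second monomial in Equation \ref{exchange} involves only frozen variables. Dividing by it gives a relation in $A(\Sigma)$,
\begin{equation}\label{sink relation}
xx' = 1 + y, \qquad \text{where } x := x_s, \quad y := \prod_i x_i^{\tilde{E}_{is}},
\end{equation}
and $x'$ is a unit times $x_s^*$. The mutable variables which occur in $y$ are those indexed by $N$. The seed $\Sigma^{\backslash N}$ is sink-recurrent at $s$, since both of the required freezings equal $\Sigma^{\backslash N \cup \{s\}}$. So Proposition \ref{standard}(4) gives
\begin{equation}\label{opens}
D(x) = \cA(\Sigma^{\backslash s}), \qquad D(y) = \cA(\Sigma^{\backslash N}), \qquad D(xy) = \cA(\Sigma^{\backslash N \cup \{s\}}).
\end{equation}

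As $\Sigma$ is RFR, we can choose $w \in \ZZ^d$ with $\sum_i w_i\tilde{E}_{ij} = \delta_{js}$ for all mutable $j$. Grade the Laurent ring by $\deg x_i = w_i$. Then $\deg y = 1$, and the cluster variables of $\Sigma^{\backslash s}$ are homogeneous by Proposition \ref{standard}(3). In particular $\Gm$ acts on $D(x)$.

\begin{prop}\label{chart}
There are an affine scheme $Z$ and an isomorphism
\[
D(y) \cong Z \times \{(x,x') \in \Aff^2 : xx' \neq 1\}
\]
whose last two coordinates are the functions $x$ and $x'$. On $D(xy) \cong Z \times \Gm^2$, with coordinates $(z,x,y)$, the action of $\Gm$ is $t \cdot (z,x,y) = (z, t^{w_s}x, ty)$. Moreover, $x$ is a normal coordinate on $X$, with $V(x) \cong Z \times \Aff^1$.
\end{prop}

\begin{proof}
In $\Sigma^{\backslash N}$, row $s$ is zero and column $s$ is supported on frozen vertices. Thus mutations at other vertices do not involve $x$ and do not change this row or column, while mutation at $s$ only swaps $x$ with $x_s^*$ and negates column $s$. It follows that
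\[
A(\Sigma^{\backslash N}) = B[x,x'],
\]
where $B \subset \QQ(x_i : i \neq s)$ is generated by the frozen variables of $\Sigma^{\backslash N}$, their inverses, and its cluster variables at vertices other than $s$. The last of these are reached without mutating at $s$, so they are cluster variables of $\Sigma^{\backslash s}$ and are homogeneous.

Hence $B$ is a graded ring in which $y$ is a unit of degree $1$. So it is the Laurent polynomial ring $B_0[y^{\pm 1}]$ over its degree zero part. Substituting $y = xx' - 1$, we obtain
\[
A(\Sigma^{\backslash N}) = B_0[x, x', (xx'-1)^{-1}].
\]
Here $x$ and $x'$ are algebraically independent over $B_0$, because $x$ and $y$ are. This gives the isomorphism, with $Z = \Spec(B_0 \otimes k)$. The formula for the action records that $B_0$, $x$ and $y$ have degrees $0$, $w_s$ and $1$.

Finally, $y = -1$ on $V(x)$ by Equation \ref{sink relation}. So $V(x)$ lies in $D(y)$, where it is $Z \times \Aff^1$ with coordinates $(z,x')$. Definition \ref{normal} then holds with $O = D(y)$ and $r(z,x,x') = (z,x')$.
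\end{proof}

\begin{exmp}
Full rank over $\QQ$ would not be enough. On the complex cluster surface $xx' = 1 + f^2$, with $f$ frozen, $V(x)$ is a pair of disjoint lines, so no Zariski neighborhood retracts onto it. Accordingly $CH_1$ of this surface is $\ZZ^2/(1,1) \cong \ZZ$.
\end{exmp}

\section{Vanishing Theorems}\label{section 5}

\subsection{...for Chow Groups and Pure Cohomology}

\begin{thm}\label{chow and pure}
Let $X = \cA(\Sigma)$ be an RFR sink-recurrent cluster variety of dimension $d$ over a field $k$. Then $CH_d(X) = \ZZ$ and $CH_i(X) = 0$ for $i < d$. If $k = \CC$, then $W_jH^j(X) = 0$ for $j > 0$, and so $H^{2i,(i,i)}(X) = 0$ for $i > 0$.
\end{thm}

\begin{proof}
We induct on the number $n$ of mutable vertices. If $n = 0$ then $X = \Gm^d$. The claims hold because $\Gm^d$ is open in $\Aff^d$ and $H^j((\CC^*)^d)$ is pure of weight $2j$.

If $n > 0$, mutate until $\Sigma$ is sink-recurrent at a vertex $s$. The theorem holds for $D(x_s) = \cA(\Sigma^{\backslash s})$ by induction, and $x_s$ is a normal coordinate by Proposition \ref{chart}. So the theorem holds for $X$ by Lemmas \ref{chow lemma} and \ref{pure lemma}.
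\end{proof}

\subsection{...for Top Cohomology}

From now on $k = \CC$. One could finish as in \cite{Hla}, by quoting the curious Lefschetz theorem to convert Theorem \ref{chow and pure} into a statement about $H^d(X)$. The following argument avoids that theorem and works over $\ZZ$. Besides basic algebraic topology, it uses the theorem of Andreotti and Frankel \cite{AF} that a smooth affine complex variety has no homology in degrees above its complex dimension.

\begin{thm}\label{top}
Let $X = \cA(\Sigma)$ be a complex RFR sink-recurrent cluster variety of dimension $d$. Then
\begin{equation}\label{top claim}
H_d(X) \cong \ZZ, \text{ and } H_d(O) \to H_d(X) \text{ is onto for every nonempty Zariski open } O \subset X.
\end{equation}
Consequently $H_d(T) \to H_d(X)$ is an isomorphism for each cluster torus $T$, and $H^d(X) = H^{d,(d,d)}(X) \cong \QQ$.
\end{thm}

\begin{proof}
Given \eqref{top claim}, the map $H_d(T) \to H_d(X)$ is a surjection $\ZZ \to \ZZ$ and so is bijective. Dually, $H^d(X) \to H^d(T) = \QQ(-d)$ is an isomorphism of mixed Hodge structures. It remains to prove \eqref{top claim}, and we again induct on $n$.

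Suppose $n = 0$, so that $X = (\CC^*)^d$ and $O \supset D(f)$ for some Laurent polynomial $f \neq 0$. Choose $\lambda \in \mathbb{R}^d$ whose pairings with the exponents of $f$ are distinct. For $R \gg 0$, one term of $f$ outweighs the sum of the others on the compact torus $\{|x_i| = R^{\lambda_i}\}$. This torus therefore lies in $O$, and it generates $H_d(X) \cong \ZZ$.

Suppose $n > 0$. We may assume that $\Sigma$ is sink-recurrent at $s$, and we use the notation of Section \ref{section 4}. By induction and Equation \ref{opens}, both $D(x)$ and $D(xy)$ satisfy \eqref{top claim}. Hence
\begin{equation}\label{overlap}
H_d(D(xy)) \longrightarrow H_d(D(x))
\end{equation}
is a surjection $\ZZ \to \ZZ$, and so is injective. It suffices to show that $H_d(D(x)) \to H_d(X)$ is an isomorphism, since \eqref{top claim} for $X$ then follows by considering $O \cap D(x)$.

The discs $\{z\} \times \{|x| \leq 1,\ x' = 0\}$, for $z \in Z$, are normal to $V(x) = Z \times \CC$ along its deformation retract $Z \times \{0\}$. They give the Thom isomorphism $H_{j-2}(Z) \cong H_j(X, D(x))$, so the exact sequence of the pair reads
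\[
H_{d-1}(Z) \longrightarrow H_d(D(x)) \longrightarrow H_d(X) \longrightarrow H_{d-2}(Z) \xrightarrow{\ \tau\ } H_{d-1}(D(x)).
\]
Up to sign, $\tau(c)$ is the class of the cycle $c \times \{|x| = 1,\ y = -1\}$ in $D(xy) = Z \times (\CC^*)^2$. This product is open in $X$, so $Z$ is a smooth affine variety of dimension $d-2$, and $H_{d-1}(Z) = 0$. We are left to show that $\tau$ is injective.

Sweeping cycles by the action of $S^1 \subset \CC^*$ defines a homomorphism $H_{d-1}(D(x)) \to H_d(D(x))$; it takes $a$ to the image of $[S^1] \times a$ under the action map. The map $(t,x) \mapsto (t^{w_s}x, -t)$ is a homeomorphism of $S^1 \times S^1$. So by Proposition \ref{chart}, the sweep of $\tau(c)$ is
\[
\pm\, c \times \{|x| = |y| = 1\}.
\]
If $c \neq 0$, this class is nonzero in $H_d(D(xy))$ by the K\"unneth formula. It remains nonzero in $H_d(D(x))$ because the map \eqref{overlap} is injective. Therefore $\tau(c) \neq 0$.
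\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Andreotti and T. Frankel, \textit{The Lefschetz theorem on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem{BGL} G. T. Barkley, C. Gaetz, and T. Lam, \textit{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, 2026, arXiv:2601.07793.

\bibitem{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, \textit{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{CKQ} P. Cao, B. Keller, and F. Qin, \textit{The valuation pairing on an upper cluster algebra}, J. Reine Angew. Math. \textbf{806} (2024), 71--114.

\bibitem{Del} P. Deligne, \textit{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \textit{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

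\bibitem{Ful} W. Fulton, \textit{Intersection theory}, second ed., Springer, 1998.

\bibitem{GL} P. Galashin and T. Lam, \textit{Plabic links, quivers, and skein relations}, Algebr. Comb. \textbf{7} (2024), 431--474.

\bibitem{GLSB} P. Galashin, T. Lam, and M. Sherman-Bennett, \textit{Braid variety cluster structures, II: general type}, Invent. Math. \textbf{243} (2026), 1079--1127.

\bibitem{GSV} M. Gekhtman, M. Shapiro, and A. Vainshtein, \textit{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem{Hla} J. Hlavinka, \textit{Chow vanishing and motives of cluster varieties}, 2026, arXiv:2609.19744.

\bibitem{HS} M. Hu and V. Shende, \textit{Ice and mirrors}, 2026, arXiv:2611.21484.

\bibitem{LSI} T. Lam and D. E. Speyer, \textit{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory \textbf{16} (2022), 179--230.

\bibitem{LSII} T. Lam and D. E. Speyer, \textit{Cohomology of cluster varieties II: Acyclic case}, J. Lond. Math. Soc. \textbf{108} (2023), 2377--2414.

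\bibitem{LL} H. Liu and T. Liu, \textit{Algebraic vector bundles on cluster varieties}, 2026, arXiv:2610.12748.

\bibitem{Mul} G. Muller, \textit{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013), 207--247.

\bibitem{MulAU} G. Muller, \textit{$\mathcal{A} = \mathcal{U}$ for locally acyclic cluster algebras}, SIGMA \textbf{10} (2014), Paper 094.

\end{thebibliography}

\end{document}
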